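\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\DP}{\mathrm{DP}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{A Short Proof of the Approximation Schemes for\\ Geometric Knapsack with Spheres and Fat Objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The geometric knapsack problem asks for a most profitable subset of given objects that fits into the unit cube without overlap. Acharya, Bhore, Gupta, Khan, Mondal, and Wiese (ICALP 2024) found polynomial time approximation schemes for
\begin{itemize}
\item spheres in any constant dimension,
\item fat convex polygons with boundedly many edges of comparable lengths and angles bounded away from $\pi/2$ from above, and
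\item fat convex objects that are small relative to the knapsack.
\end{itemize}
We give a short proof of all three results with the same guarantees. It uses one random shift, one dynamic program, and one volume count. No object is ever repacked, and we need neither shelf packing, matchings, nor configuration integer programs.
\end{abstract}

\section{Introduction}

Sphere packing has been studied since Kepler, and even for equal disks in a square the best arrangement is known only in special cases. Its weighted algorithmic form is the \emph{geometric knapsack problem}. The input consists of $n$ objects in $\R^d$, for a constant $d$, each with a nonnegative profit. We must choose some of them and translate them into $K:=[0,1]^d$ so that their interiors are disjoint and their total profit is maximum. We write $\OPT$ for an optimal solution and $w(S)$ for the profit of a set $S$.

The problem is \textsf{NP}-hard for disks~\cite{DFL}, so the natural goal is a polynomial time approximation scheme (\textsf{PTAS}). For spheres, this goal was reached by Acharya et al.~\cite{ABGKMW} and independently by Chagas, Dell'Arriva, and Miyazawa~\cite{CDM24}. These are the two proofs known to us, and both follow the decomposition of Miyazawa et al.~\cite{MPSSW}. They remove a periodic family of size classes, so that the remaining objects form widely separated levels, and pack the removed objects with a shelf algorithm. They then bound, on every level, the space wasted along the boundaries of larger objects. Finally, they optimize over configurations of grid cells, by a dynamic program that solves matching problems~\cite{ABGKMW} or by rounding a relaxation of an integer program~\cite{CDM24}. This leads to our question:
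\begin{center}
\emph{How much of this machinery does a \textsf{PTAS} for spheres need?}
\end{center}

\subsection{Our contribution}

We prove the main theorem of~\cite{ABGKMW} without any of these steps (Theorem~\ref{thm:spheres}). For constant $d$ and $\eps$, we compute in polynomial time a set of spheres of profit at least $(1-\eps)w(\OPT)$ that fits into $K$ itself. As in~\cite{ABGKMW}, all but constantly many centers are computed exactly, and the others up to an error of $2^{-n/\eps}$. The same argument gives their schemes for small fat convex objects (Theorem~\ref{thm:small}) and for well-behaved polygons (Theorem~\ref{thm:polygons}), and it treats all dimensions $d\ge2$ at once. Their resource augmentation theorem, which serves there as a subroutine, is neither used nor reproved here.

For $d\ge2$, the proof for spheres has one external ingredient: systems of polynomial inequalities in constantly many variables can be decided in polynomial time. Both earlier proofs use this too. Some such test is unavoidable, since a \textsf{PTAS} run on $s$ spheres of unit profit with $\eps<1/s$ decides whether they all fit.

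\subsection{Our techniques}

We keep the outline of Acharya et al. We enumerate the large spheres, use the fact that they leave a corner of $K$ empty, and put the small spheres into grid cells that the large ones avoid. The idea of reserving grid cells for each object also comes from their paper, as does a dynamic program that counts available cells up to $n$. Three changes make the proof short.

First, \emph{each object is rounded at its own scale}. If a packing is magnified by $1+\eps$, every object acquires a private margin proportional to its size. We replace the object by a union of pixels that stays within this margin. The rounded objects are then disjoint, whatever their relative sizes. In~\cite{ABGKMW} such a margin separates objects of the same level. Using it for all pairs leaves no conflicts between levels to repair.

Second, \emph{the dynamic program remembers partly filled cells}. It processes the objects from large to small while halving the grid, and records how many cells show each pattern of occupied pixels. Consecutive levels therefore need no gap between them, and objects can be inserted one by one.

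Third, \emph{any packing of the large spheres will do}. Up to a factor $1\pm\eps$, the number of cells they leave free depends only on their volume. So we do not guess their positions in $\OPT$, as is done in~\cite{ABGKMW}. Measuring the remaining room by volume is in the spirit of~\cite{MPSSW,CDM24}.

\subsection{Other related work}

Miyazawa et al.~\cite{MPSSW} introduced recursive sub-bins and real algebraic feasibility tests in their schemes for circle bin packing. For the sphere knapsack problem, a scheme with an enlarged knapsack appeared in~\cite{CDM23}. Its extension~\cite{CDM24} also covers multiple knapsacks, side constraints and, under resource augmentation, rotations and efficient running times. We do not address these features. A recent scheme for bin packing with non-convex polygons~\cite{DSM} again builds on separated levels and configurations. Hypercube knapsack admits a \textsf{PTAS} by a different structural argument~\cite{JKLS}.

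Shifted grids go back to Hochbaum and Maass~\cite{HM}. We use the hierarchical version familiar from~\cite{Arora,Chan,EJS}, in which most objects lie in a cell of comparable size. A dynamic program whose state describes only a moving window of scales was used for scheduling by Hochbaum and Shmoys~\cite{HS}.

\subsection{Organization of this paper}

Section~\ref{sec:small} contains the rounding and the dynamic program, and applies them to small objects. Section~\ref{sec:spheres} proves the main theorem, Section~\ref{sec:polygons} transfers it to polygons, and Section~\ref{sec:conclusion} concludes.

\section{\textsf{PTAS} for Small Fat Objects}\label{sec:small}

Throughout, $d$, $f$, and $1/\eps\ge5d$ are constant positive integers, and $B:=[-1,1]^d$. Each object is a compact convex set $P_i$ with a rational profit $w_i\ge0$ and a rational \emph{size} $r_i>0$ such that
\begin{equation}\label{eq:fat}
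(r_i/f)B\subseteq P_i\subseteq r_iB .
\end{equation}
Up to the value of $f$ and the choice of origin, this is the usual fatness condition that the ratio of circumradius to inradius is bounded. We assume that one can test in polynomial time whether $P_i$ meets a given rational axis-parallel box. A sphere (that is, a solid ball) of radius $r_i$ satisfies these assumptions with $f=d$. By convexity and~\eqref{eq:fat}, for all $\lambda,\mu\ge0$,
\begin{equation}\label{eq:convex}
\lambda P_i+\mu(r_i/f)B\subseteq\lambda P_i+\mu P_i=(\lambda+\mu)P_i .
\end{equation}

Fix a rational constant $\delta>0$ and let $k:=4f/\eps^2$. The \emph{cells of level $\ell\ge0$} are the closed cubes of the grid $\delta2^{-\ell}\Z^d$. Each is divided into $k^d$ equal cubes, the \emph{pixels of level $\ell$}. Cells of level $0$ are called \emph{bins}.

An object is \emph{small} if $r_i\le\eps\delta$. Its \emph{level} $\ell_i$ is then the largest $\ell$ with $r_i\le\eps\delta2^{-\ell}$. The cells and pixels of this level have side lengths $c_i:=\delta2^{-\ell_i}$ and $h_i:=c_i/k$. Since $r_i\le\eps c_i<2r_i$, we have
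\begin{equation}\label{eq:pixel}
2h_i\le\eps r_i/f .
\end{equation}
Let $Q_i$ be the union of the pixels of level $\ell_i$ that meet $P_i$. Then $P_i\subseteq Q_i\subseteq P_i+h_iB$, and constantly many box tests determine $Q_i$.

A \emph{discretized packing} of a set of small objects assigns to each of them a vector $y_i\in h_i\Z^d$ such that each set $y_i+Q_i$ lies in a single cell of level $\ell_i$, and these sets have disjoint interiors. In particular, the objects $y_i+P_i$ form a packing. Moving the contents of a cell of level $\ell$ to another such cell preserves the cells and pixels of all levels $\ge\ell$.

\begin{lemma}\label{lem:round}
Let a packing of a finite set $S$ of small objects in $\R^d$ be given. There are a grid $\G$ of cubes of side $\delta/(1+\eps)$ and disjoint sets $S_C\subseteq S$, for $C\in\G$, such that
\begin{itemize}
\item the objects of $S_C$ lie in $C$ in the given packing,
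\item each $S_C$ has a discretized packing in one bin, and
\item $\sum_C w(S_C)\ge(1-3d\eps)\,w(S)$.
\end{itemize}
\end{lemma}

\begin{proof}
Apply the map $\varphi(x):=(1+\eps)x+u$ to the packing, where $u$ is uniform in $[0,\delta)^d$. The image of object $i$ has the form $z_i+(1+\eps)P_i$. Call the object \emph{good} if its image lies in a single cell of level $\ell_i$. The image has width at most $2(1+\eps)r_i\le3\eps c_i$ in each coordinate, and $u$ is uniform modulo $c_i$. So the object is good with probability at least $1-3d\eps$. Fix $u$ such that the good objects have profit at least $(1-3d\eps)w(S)$.

For each good object, round $z_i$ to a nearest point $y_i\in h_i\Z^d$. By~\eqref{eq:pixel} and~\eqref{eq:convex},
\[
y_i+Q_i\subseteq z_i+P_i+2h_iB\subseteq z_i+(1+\eps)P_i .
\]
The images on the right have disjoint interiors, and each lies in one cell of level $\ell_i$. Hence the $y_i$ form a discretized packing. Let $\G$ consist of the preimages of the bins under $\varphi$, and let $S_C$ be the set of good objects that lie in $C$.
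\end{proof}

\paragraph{Algorithm.} The best discretized packing can be found exactly.

\begin{lemma}\label{lem:dp}
Given small objects $P_1,\dots,P_n$ and an integer $m\ge0$, we can compute in polynomial time a most profitable discretized packing of a subset of them in $m$ bins.
\end{lemma}

\begin{proof}
Sort the objects so that $\ell_1\le\dots\le\ell_n$. A \emph{board} of level $\ell$ is a cell of level $\ell$ in which some pixels of level $\ell$ are marked as blocked. Up to translation, each level has only $\kappa:=2^{k^d}$ boards, which is a constant.

For $\ell\le\ell_i$ and a multiset $\M$ of at most $n$ boards of level $\ell$, let $\DP[\ell,i,\M]$ be the maximum profit of a discretized packing of a subset of $\{P_i,\dots,P_n\}$ in the unblocked part of these boards. Set $\DP[\ell,n+1,\M]:=0$ for all $\ell$ and $\M$. There are two cases.
\begin{itemize}
\item If $\ell=\ell_i$, then $P_i$ is either omitted or occupies some unblocked pixels of one board. Thus $\DP[\ell,i,\M]$ is the maximum of $\DP[\ell,i+1,\M]$ and the values $w_i+\DP[\ell,i+1,\M']$. Here $\M'$ arises from $\M$ by placing $Q_i$ on unblocked pixels of one board and blocking them. There are at most $nk^d$ ways to do this.
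\item If $\ell<\ell_i$, cut each board into $2^d$ boards of level $\ell+1$, keeping the blocked region unchanged. Each remaining object must lie in a single one of the new boards, so a packing uses at most $n$ of them. Thus $\DP[\ell,i,\M]$ is the maximum of $\DP[\ell+1,i,\M']$ over all sub-multisets $\M'$ of at most $n$ new boards.
\end{itemize}
The answer is $\DP[0,1,\M_0]$, where $\M_0$ consists of $\min\{m,n\}$ boards with nothing blocked. Each level has at most $(n+1)^\kappa$ multisets, and $\ell_n\le\log_2(\delta/r_n)$ is polynomial in the input length. So the table can be filled in polynomial time. Replaying the optimal choices, while keeping track of where each board lies, yields the packing.
\end{proof}

These two lemmas already handle instances without large objects. The hypothesis below covers fat convex objects of circumradius at most $\eps/2$: they lie in $\eps B$, so $r_i$ can be lowered to $\min\{r_i,\eps\}$ in~\eqref{eq:fat}.

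\begin{theorem}\label{thm:small}
If all objects have size $r_i\le\eps$, we can compute in polynomial time a packing in $K$ with rational coordinates and profit at least $(1-5d\eps)\,w(\OPT)$.
\end{theorem}

\begin{proof}
Run Lemma~\ref{lem:dp} with $\delta=1$ and $m=1$. For the analysis, let $N:=1/\eps$, tile $[0,N]^d$ with $N^d$ translates of the optimal packing, and apply Lemma~\ref{lem:round} to all these copies. At most $(N+2)^d=N^d(1+2\eps)^d$ sets $S_C$ are nonempty. So one of them has profit at least
\[
(1-3d\eps)(1+2\eps)^{-d}\,w(\OPT)\ge(1-5d\eps)\,w(\OPT).
\]
It contains no two copies of the same object, because such copies differ by a nonzero integer vector and $C$ has side less than $1$. Hence it is among the solutions over which Lemma~\ref{lem:dp} optimizes.
\end{proof}

\section{Spheres}\label{sec:spheres}

Let $d\ge2$ and let $P_i$ be a sphere of radius $r_i$. Beyond the assumptions of Section~\ref{sec:small}, the shape of the objects matters only in Lemmas~\ref{lem:corner} and~\ref{lem:place}. The first is the corner observation of~\cite{ABGKMW}. Put $\gamma:=1/4$.

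\begin{lemma}\label{lem:corner}
No translate of $P_i$ inside $K$ meets the cube $[0,\gamma r_i]^d$.
\end{lemma}

\begin{proof}
All coordinates of the center are at least $r_i$, so its distance from the cube is at least $\frac34\sqrt d\,r_i>r_i$.
\end{proof}

Define constants, all of them reciprocals of integers, by
\[
\rho_0:=1,\qquad \delta_j:=\frac{\eps\gamma^d\rho_j^{\,d+1}}{5df},\qquad \rho_{j+1}:=\eps\delta_j\qquad(0\le j<1/\eps).
\]
The $1/\eps$ intervals $(\rho_{j+1},\rho_j]$ are disjoint. So for some $j$, the spheres of $\OPT$ with size in $(\rho_{j+1},\rho_j]$ have profit at most $\eps\,w(\OPT)$. We guess this $j$ and put $\rho:=\rho_j$ and $\delta:=\delta_j$. A sphere is \emph{large} if $r_i>\rho$ and, as before, \emph{small} if $r_i\le\eps\delta$. The sets $L^*$ and $S^*$ of large and small spheres in $\OPT$ then satisfy
\begin{equation}\label{eq:gap}
w(L^*)+w(S^*)\ge(1-\eps)\,w(\OPT).
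\end{equation}

\subsection{Guessing large spheres}

By~\eqref{eq:fat}, a large sphere has volume at least $(\rho/f)^d$. We therefore enumerate all sets $L$ of at most $(f/\rho)^d$ large spheres. There are polynomially many, and $L^*$ is one of them. As in~\cite{MPSSW,ABGKMW}, we test each set using the following result.

\begin{theorem}[\cite{GV,Renegar}]\label{thm:etr}
Fix the number of variables and a bound on the degree. Whether a system of inequalities $p_1\ge0,\dots,p_s\ge0$ between rational polynomials has a real solution can be decided in time polynomial in the bit length of the system.
\end{theorem}

Let $\eta:=\min\{\delta,2^{-n/\eps}\}$.

\begin{lemma}\label{lem:place}
For a set $L$ of constantly many spheres, we can decide in polynomial time whether $L$ fits into $K$. If it does, we can compute rational points $\tilde x_i$ such that some packing $(x_i+P_i)_{P_i\in L}$ in $K$ has $\|x_i-\tilde x_i\|_\infty\le\eta$ for all $i$.
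\end{lemma}

\begin{proof}
The packings of $L$ are the solutions of
\[
x_i\in[r_i,1-r_i]^d,\qquad \|x_i-x_{i'}\|_2^2\ge(r_i+r_{i'})^2\quad(i\ne i'),
\]
so Theorem~\ref{thm:etr} decides whether one exists. If so, maintain an interval for each variable, initially $[0,1]$, such that the product of the intervals contains a solution. One further call to Theorem~\ref{thm:etr} lets us replace any interval by one of its halves. After $\lceil\log_2(1/\eta)\rceil$ halvings per variable, return the midpoints.
\end{proof}

We discard $L$ if it does not fit.

\subsection{Placing small spheres}

The knapsack is a union of $\delta^{-d}$ bins. Call such a bin \emph{white} if it is disjoint from $\tilde x_i+P_i+\delta B$ for every $P_i\in L$. This takes one box test per bin and large sphere. Let $m$ be the number of white bins. We fill them with small input spheres by Lemma~\ref{lem:dp}. Since $\eta\le\delta$, the white bins avoid the spheres $x_i+P_i$ of Lemma~\ref{lem:place}. So $L$ and the chosen small spheres fit into $K$ together.

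The algorithm returns the most profitable solution over all $j$ and $L$. Its guarantee comes from the next lemma.

\begin{lemma}\label{lem:white}
If $L=L^*$, then some subset of $S^*$ of profit at least $(1-(4d+2)\eps)\,w(S^*)$ has a discretized packing in $m$ bins.
\end{lemma}

\subsection{Structured packing for small spheres}

\begin{proof}[Proof of Lemma~\ref{lem:white}]
Let $v\le1$ be the total volume of $L^*$, let $V:=1-v$, and put $\theta:=f\delta/\rho\ge\delta$. Lemma~\ref{lem:corner} gives $V\ge(\gamma\rho)^d$. By the choice of $\delta$,
\[
5d\theta=\eps(\gamma\rho)^d\le\eps V .
\]
For a large sphere we have $\delta\le\theta r_i/f$, so~\eqref{eq:convex} gives
\begin{equation}\label{eq:large}
P_i+2\delta B\subseteq(1+2\theta)P_i
\qquad\text{and}\qquad
(1-\theta)P_i+\delta B\subseteq P_i .
\end{equation}
We also use $(1+2\theta)^d\le1+4d\theta$, which holds since $2d\theta\le1$, and $(1-\theta)^d\ge1-d\theta$.

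\emph{Many bins are white.} By~\eqref{eq:large}, a bin of $K$ that is not white lies in $\tilde x_i+(1+2\theta)P_i$ for some $P_i\in L^*$. Hence
\[
m\delta^d\ \ge\ 1-(1+2\theta)^dv\ \ge\ V-4d\theta\ \ge\ (1-\eps)V .
\]

\emph{Few bins are needed.} Let $x_i^*+P_i$ denote the positions in $\OPT$. Apply Lemma~\ref{lem:round} to $S^*$ in these positions, and let $m^*$ be the number of cubes $C\in\G$ with $S_C\ne\emptyset$. Such a cube contains a small sphere of $\OPT$ and has side less than $\delta$, so it lies in $[-\delta,1+\delta]^d$. It is also disjoint from the \emph{core} $x_i^*+(1-\theta)P_i$ of each $P_i\in L^*$. Otherwise~\eqref{eq:large} would put $C$, and the small sphere in it, inside $x_i^*+P_i$. The cores lie in $K$ and have disjoint interiors, so
\[
m^*\Bigl(\frac{\delta}{1+\eps}\Bigr)^d\ \le\ (1+2\delta)^d-(1-\theta)^dv\ \le\ V+5d\theta\ \le\ (1+\eps)V .
\]

Together, the two bounds give $m\ge(1-\eps)(1+\eps)^{-d-1}m^*\ge(1-(d+2)\eps)\,m^*$. Keep the $\min\{m,m^*\}$ most profitable sets $S_C$ and give each its own bin. Their profit is at least $(1-(d+2)\eps)(1-3d\eps)\,w(S^*)\ge(1-(4d+2)\eps)\,w(S^*)$.
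\end{proof}

We can now prove the main theorem of~\cite{ABGKMW}.

\begin{theorem}\label{thm:spheres}
Let $d\in\mathbb N$ and $\eps>0$ be constants. Given $n$ spheres in $\R^d$ with rational radii and profits, we can compute in polynomial time a subset of profit at least $(1-\eps)\,w(\OPT)$ that has a packing in $[0,1]^d$. The algorithm outputs the exact rational centers in this packing for all but $O_\eps(1)$ spheres, and the remaining centers up to an additive error of $2^{-n/\eps}$ in each coordinate.
\end{theorem}

\begin{proof}
For $d=1$ this is the classical knapsack problem~\cite{IK}, and the chosen intervals are placed side by side. For $d\ge2$, the algorithm above runs in polynomial time, and every solution it considers is feasible. Small spheres get exact coordinates, and the at most $(f/\rho)^d$ large ones get coordinates with error at most $\eta$. For the right $j$ and $L=L^*$, Lemmas~\ref{lem:dp} and~\ref{lem:white} and inequality~\eqref{eq:gap} show that the profit is at least
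\[
w(L^*)+(1-(4d+2)\eps)\,w(S^*)\ \ge\ (1-(4d+3)\eps)\,w(\OPT).
\]
It remains to run the algorithm with a unit fraction below $\min\{\eps,1\}/(7d)$ in place of $\eps$.
\end{proof}

\section{Polygons}\label{sec:polygons}

Let $d=2$. Following~\cite{ABGKMW}, a convex polygon is \emph{$(f_0,\alpha,q,t)$-well-behaved} if
\begin{itemize}
\item its circumradius is at most $f_0$ times its inradius,
\item each interior angle is at least $\pi/2+\alpha$, where $0<\alpha<\pi/2$, and
\item it has at most $q$ edges, whose lengths are within a factor $t$ of each other.
\end{itemize}
The polygons are given by rational vertices, so box tests are linear programs. Another linear program finds a largest axis-parallel square in $P_i$, which we translate to $a_iB$. The inradius is at most $\sqrt2\,a_i$, so the diameter is at most $3f_0a_i$. Thus~\eqref{eq:fat} holds with $f:=\lceil3f_0\rceil$ and $r_i:=fa_i$.

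We only need substitutes for Lemmas~\ref{lem:corner} and~\ref{lem:place}. Both have counterparts in~\cite{ABGKMW}, where the linear programming argument is attributed to~\cite{AMS}. Let $\gamma\le\sin(\alpha/2)/(fqt)$ be a constant unit fraction.

\begin{lemma}\label{lem:corner-poly}
No translate of $P_i$ inside $K$ meets the square $[0,\gamma r_i]^2$.
\end{lemma}

\begin{proof}
By~\eqref{eq:fat}, the perimeter is at least $8r_i/f$, so every edge has length at least $s:=8r_i/(fqt)$. Let $p$ be a vertex of the translate with the least coordinate sum. The two edges leave $p$ at polar angles in $[-\pi/4,3\pi/4]$ that differ by at least $\pi/2+\alpha$. So one of these angles is at most $-\alpha/2$ or at least $\pi/2+\alpha/2$. Along the corresponding edge, one coordinate drops by at least $s\sin(\alpha/2)$ while staying nonnegative. Hence $p$, and with it every point of the translate, has coordinate sum at least $s\sin(\alpha/2)>2\gamma r_i$.
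\end{proof}

\begin{lemma}\label{lem:place-poly}
For a set $L$ of constantly many such polygons, we can decide in polynomial time whether $L$ fits into $K$, and if so compute a packing with rational coordinates.
\end{lemma}

\begin{proof}
Two convex polygons have disjoint interiors if and only if the line through some edge of one of them weakly separates them. Enumerate the constantly many ways to choose such an edge for each pair in $L$. For each choice, separation and containment in $K$ are linear inequalities in the translation vectors, which we solve by linear programming.
\end{proof}

Using these two lemmas in Section~\ref{sec:spheres}, with $\tilde x_i=x_i$, proves the following.

\begin{theorem}\label{thm:polygons}
For all constants $f_0,\alpha,q,t$, geometric knapsack with $(f_0,\alpha,q,t)$-well-behaved polygons has a \textsf{PTAS} that outputs exact rational coordinates.
\end{theorem}

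\section{Conclusion}\label{sec:conclusion}

For fat convex objects, the proof needs only two further properties: constantly many objects can be tested for fitting and placed with high precision, and large objects leave a constant volume empty. The second property fails for cubes, which require other ideas~\cite{JKLS}. Our argument also leaves untouched the question, raised in~\cite{MPSSW,ABGKMW}, of whether rational centers suffice for packing spheres. Finally, the exponent in our running time depends heavily on $\eps$. It would be interesting to find an equally short proof that gives running time $g(\eps)\,n^{O(1)}$.

\end{document}
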